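\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{nota}{Remark}
\newtheorem{exemplo}{Example}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}

\title{\textbf{Local ground-states of \textit{M} coupled Schrödinger equations with mixed couplings: characterization on arbitrary domains and counterexamples}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correia proved that every ground-state of a system of $M$ Schrödinger equations with equal frequencies and power-type couplings is a constant vector times a scalar ground-state. We extend this characterization from global minimizers to all local minimizers, and to all bound-states of Morse index one. The domain, the number of components and the signs of the couplings between different components are arbitrary. We assume that the nonlinearity is at least cubic and that no component repels itself. We show by counterexamples that neither assumption can be dropped.
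\end{abstract}

\section{Introduction}

Let $\Omega\subset\real^N$ be open and connected, and let $K=(k_{ij})$ be a real symmetric $M\times M$ matrix. We study the standing-wave system
\begin{equation}\tag{M-NLS}\label{BS}
\Delta u_i-\omega u_i+\sum_{j=1}^M k_{ij}|u_j|^{p+1}|u_i|^{p-1}u_i=0,\qquad u_i\in H^1_0(\Omega;\complex),\quad i=1,\dots,M.
\end{equation}
Throughout, $p>0$, $(N-2)p\le 2$ and $\omega>-\lambda_1(\Omega)$, where $\lambda_1(\Omega)\ge0$ is the bottom of the Dirichlet spectrum of $-\Delta$. Positive entries of $K$ describe attraction and negative ones describe repulsion. Two simpler objects are attached to the system. One is the scalar equation
\begin{equation}\label{scalar}
\Delta u-\omega u+|u|^{2p}u=0,\qquad u\in H_0^1(\Omega).
\end{equation}
The other is the function
\[
f(X)=\sum_{i,j=1}^M k_{ij}|X_i|^{p+1}|X_j|^{p+1},\qquad X\in\complex^M,
\]
restricted to the unit sphere $\Sigma$ of $\complex^M$. If $u\ne0$ solves \eqref{scalar} and $X$ is a critical point of $f|_\Sigma$ with $f(X)>0$, then
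\begin{equation}\label{formula}
U=f(X)^{-\frac1{2p}}\,X\,u
\end{equation}
solves \eqref{BS}. A solution which is a constant vector times a scalar function is called \emph{synchronized}.

Correia \cite[Theorem 1]{C2} showed that the ground-states, that is, the global minimizers of the action on the Nehari manifold, are exactly the functions \eqref{formula} with $X$ a global maximum point of $f|_\Sigma$ and $u$ a scalar ground-state. This removed a restriction on the sign pattern of $K$ made in \cite{C1}. The result was adapted to cubic systems in which only some frequencies coincide by Correia, Oliveira and Tavares \cite{COT}, and to general homogeneous nonlinearities on $\real^N$ by Masaki \cite{Ma}. The argument of \cite{C2} compares $U$ with $X|U|$. This competitor need not be close to $U$, so the argument gives no information on local minimizers. The bound-states produced by \emph{local} maximum points of $f|_\Sigma$ are singled out at the end of \cite{C2} as natural candidates for local stability.

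Without global minimality, synchronization has been studied mostly for positive solutions of two equations. We refer to Wei and Yao \cite{WY}, to Montaru, Sirakov and Souplet \cite{MSS}, and to the recent proof of Sirakov's conjecture in $\real^2$ and $\real^3$ by Chen, Liu, Wei and Yang \cite{CLWY}. The Morse index has been used to sort least energy positive solutions of attractive cubic systems on $\real^N$ \cite{WZ}, and to obtain spatial symmetry for cooperative systems \cite{DP}.

Our main result derives synchronization from the Morse index, on any domain. A \emph{local ground-state} is a local minimizer of the action on the Nehari manifold; precise definitions are in section 2.

\begin{teo}\label{main}
Let $\Omega\subset\real^N$ be any connected open set. Suppose that $p\ge1$ and that $k_{ii}\ge0$ for all $i$, the entries $k_{ij}$, $i\ne j$, being arbitrary. Then every bound-state of Morse index one, and in particular every local ground-state, is synchronized. More precisely:
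\begin{enumerate}
\item The bound-states of Morse index one are exactly the functions \eqref{formula} in which $u$ is a positive solution of \eqref{scalar} of Morse index one, and $X$ is a critical point of $f|_\Sigma$ with $f(X)>0$ and negative semidefinite Hessian.
\item The local ground-states are exactly the functions \eqref{formula} in which $u$ is a positive local ground-state of \eqref{scalar}, and $X$ is a local maximum point of $f|_\Sigma$ with $f(X)>0$.
\end{enumerate}
\end{teo}

\begin{nota}
No sign, symmetry or bound on the action is imposed on the solution. The domain may be unbounded or irregular, and ground-states are not assumed to exist. Neither $u$ nor $X$ has to be isolated or nondegenerate. The critical exponent is allowed, so the theorem covers all $p\ge1$ if $N\le2$, the range $1\le p\le2$ if $N=3$, and $p=1$ if $N=4$. The proof is the same if solutions and perturbations are required to be real-valued.
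\end{nota}

\begin{cor}\label{support}
Under the hypotheses of theorem \ref{main}, let $U$ be a bound-state of Morse index one with $m$ nonzero components. Then $(p-1)m\le 2p$, and $k_{ij}\ge\sqrt{k_{ii}k_{jj}}$ whenever $u_i\ne0$ and $u_j\neq0$.
\end{cor}

For global minimizers, \cite{C2} needs neither $p\ge1$ nor $k_{ii}\ge0$. For local minimizers, the characterization fails if either hypothesis is removed.

\begin{teo}\label{counter}
Let $N\ge2$, $p>0$, $(N-2)p<2$ and $\omega\ge0$. Let $\Omega$ be the set of points at distance less than $1/2$ from the unit circle of the $(x_1,x_2)$-plane.
\begin{enumerate}
\item There is a matrix $K$, with $M=5$ and some negative diagonal entries, for which \eqref{BS} has a nonnegative local ground-state that is not synchronized.
\item If $p<1$, the same happens for some $M$ and some $K$ whose diagonal entries are all positive.
\end{enumerate}
\end{teo}

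Thus, for $N\ge2$ and subcritical $p$, local ground-states are synchronized for all domains and all matrices with nonnegative diagonal \emph{if and only if} $p\ge1$. The bound on the Morse index is optimal too (example \ref{ex2}).

Let us outline the proof of theorem \ref{main}. Multiplying the components by constants shows that the matrix $\big(k_{ij}\int|u_i|^{p+1}|u_j|^{p+1}\big)$ has only one positive eigenvalue. This forces the nonzero components to attract each other and to have constant phase. For $p>3$ it leaves at most two of them, a case which is easily settled. For $1\le p\le3$ we estimate a negative moment of the ratios $u_i/|U|$ from both sides. The lower bound comes from the one-positive-eigenvalue property and Jensen's inequality. The upper bound comes from a weighted Poincaré inequality contained in the second variation. The two bounds are compatible only if $U/|U|$ is constant.

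Section 2 contains the definitions and the first consequences of the index condition. Theorems \ref{main} and \ref{counter} are proved in sections 3 and 4. Section 5 gives examples, and section 6 mentions some questions left open.

\section{Preliminaries}

We put $q=2p+2$, denote the $L^q$ norm by $|\cdot|_q$, and use the real scalar product
\[
\langle u,v\rangle=\operatorname{Re}\int_\Omega \nabla u\cdot\nabla\bar v+\omega u\bar v,\qquad \|u\|^2=\langle u,u\rangle .
\]
The same symbols are used on $\cH=H_0^1(\Omega;\complex^M)$, with a sum over the components. Set
\[
I(U)=\|U\|^2,\qquad J(U)=\int_\Omega f(U),\qquad S=\frac I2-\frac Jq,\qquad R=\frac{I}{J^{1/(p+1)}}\quad\text{on }\{J>0\}.
\]

\begin{defi}\leavevmode
\begin{enumerate}
\item A bound-state is a nonzero critical point of the action $S$. It satisfies $I(U)=J(U)$.
\item A bound-state is a ground-state if it minimizes $R$, and a local ground-state if it minimizes $R$ in some neighbourhood in $\cH$.
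\item Let $p\ge1$, so that $S$ is of class $C^2$. The Morse index of a bound-state $U$ is the largest dimension of a real subspace of $\cH$ on which $\cQ(\Phi):=S''(U)[\Phi,\Phi]$ is negative definite.
\end{enumerate}
For \eqref{scalar}, these notions refer to the case $M=1$, $k_{11}=1$.
\end{defi}

\begin{nota}
The quotient $R$ is constant on rays, and $S=\frac pq R^{(p+1)/p}$ on the Nehari manifold $\{U\neq0: I(U)=J(U)\}$. Hence local ground-states are the local minimizers of $S$ on that manifold, and every local minimizer of $R$ is a positive multiple of one. By interior elliptic regularity, bound-states belong to $C^1(\Omega)$.
\end{nota}

Let $p\ge1$ and let $U$ be a bound-state. Write
\[
V_i=|u_i|^{p-1}\sum_jk_{ij}|u_j|^{p+1},\qquad\text{so that}\quad -\Delta u_i+\omega u_i=V_iu_i .
\]
Given $\Phi=(\phi_i)\in\cH$, let $\psi_i=\operatorname{Re}(\bar u_i\phi_i)/|u_i|$ where $u_i\ne0$, and $\psi_i=0$ elsewhere. Then
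\begin{equation}\label{Q}
\cQ(\Phi)=\sum_i\Big(\|\phi_i\|^2-\int V_i|\phi_i|^2-(p-1)\int V_i\psi_i^2\Big)-(p+1)\sum_{i,j}k_{ij}\int|u_i|^p|u_j|^p\psi_i\psi_j .
\end{equation}

\begin{lema}\label{index}
Let $p\ge1$. A bound-state $U$ has Morse index one if and only if
\begin{equation}\label{stab}
\cQ(\Phi)\ge-2p\,\frac{\langle U,\Phi\rangle^2}{I(U)}\qquad\text{for all }\Phi\in\cH .
\end{equation}
Every local ground-state has Morse index one.
\end{lema}

\begin{proof}
By homogeneity, $S''(U)[U,\Phi]=-2p\langle U,\Phi\rangle$. So $\cQ(U)<0$, and the splitting $\cH=\real U\oplus U^\perp$ is orthogonal for $\cQ$. Both index one and \eqref{stab} are therefore equivalent to $\cQ\ge0$ on $U^\perp$. For $\Phi\in U^\perp$, the second derivative of $s\mapsto\log R(U+s\Phi)$ at $0$ is $2\cQ(\Phi)/I(U)$, which gives the last assertion.
\end{proof}

For the rest of this section, the hypotheses of theorem \ref{main} hold and $U$ has Morse index one. We label its nonzero components $u_1,\dots,u_m$, we perturb only those, and all indices run from $1$ to $m$. Define
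\[
b_{ij}=\frac{k_{ij}|u_i|^{p+1}|u_j|^{p+1}}{I(U)},\qquad B_{ij}=\int b_{ij},\qquad \mu_i=\frac{\|u_i\|^2}{I(U)},\qquad \kappa=\frac{p-1}{p+1}.
\]
Testing the $i$-th equation with $u_i$ gives $\sum_jB_{ij}=\mu_i>0$. Also $\sum_i\mu_i=1$.

\begin{lema}\label{matrix}
For every $c\in\real^m$,
\begin{equation}\label{lorentz}
\sum_{i,j}B_{ij}c_ic_j\le(1+\kappa)\Big(\sum_i\mu_ic_i\Big)^2-\kappa\sum_i\mu_ic_i^2 .
\end{equation}
Consequently $B_{ij}\ge\sqrt{B_{ii}B_{jj}}\ge0$ for all $i,j$, and $(p-1)m\le2p$.
\end{lema}

\begin{proof}
Inequality \eqref{lorentz} is \eqref{stab} for $\Phi=(c_iu_i)_i$. Let $(e_i)$ be the canonical basis. For $c=e_i/\mu_i-e_j/\mu_j$ we get
\[
\frac{2B_{ij}}{\mu_i\mu_j}\ge\frac{B_{ii}}{\mu_i^2}+\frac{B_{jj}}{\mu_j^2}\ge\frac{2\sqrt{B_{ii}B_{jj}}}{\mu_i\mu_j},
\]
because the diagonal entries are nonnegative. For $c=e_i$ we get $\mu_i\ge\kappa/(1+\kappa)=(p-1)/(2p)$. Summing over $i$ gives the last claim.
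\end{proof}

\begin{lema}\label{positive}
Each $u_i$ is a constant multiple of a positive function, $k_{ij}\ge0$ for all $i,j\le m$, and
\begin{equation}\label{picone}
\int V_i|\phi|^2\le\|\phi\|^2\qquad\text{for all }\phi\in H_0^1(\Omega).
\end{equation}
\end{lema}

\begin{proof}
The function $b_{ij}$ does not change sign and $B_{ij}\ge0$, so $b_{ij}\ge0$. Hence $V_i\ge0$ wherever $u_i\ne0$. Let $\mathcal L_i(\phi)=\|\phi\|^2-\int V_i|\phi|^2$. By \eqref{Q} and \eqref{stab},
\[
\mathcal L_i(\phi)\ge\cQ(\phi e_i)\ge0\qquad\text{if }\langle\phi,u_i\rangle=0 .
\]
Since $u_i$ lies in the kernel of $\mathcal L_i$, this form is nonnegative on the whole space, which is \eqref{picone}.

Now $0\le\mathcal L_i(|u_i|)\le\mathcal L_i(u_i)=0$. Thus $|u_i|$ lies in the kernel as well, and $(-\Delta+\omega)|u_i|=V_i|u_i|\ge0$. The strong maximum principle gives $|u_i|>0$ in $\Omega$. The equality $\int|\nabla|u_i||^2=\int|\nabla u_i|^2$ then shows that $u_i/|u_i|$ is constant. Finally $k_{ij}\ge0$, because $b_{ij}\ge0$ and the components do not vanish.
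\end{proof}

Constant phases do not affect $S$, so we may assume $u_1,\dots,u_m>0$. Put
\[
\rho=|U|,\qquad \theta=\frac U\rho,\qquad t_i=\frac{u_i}{\sqrt{\mu_i}\,\rho},\qquad\text{so that}\quad\sum_i\mu_it_i^2=1 .
\]
Let $\nu_{ij}$ be the probability measure on $\Omega$ proportional to $u_i^{p+1}u_j^{p+1}dx$. Then $b_{ij}\,dx=B_{ij}\nu_{ij}$, and
\[
\nu_i=\frac1{\mu_i}\sum_jB_{ij}\nu_{ij},\qquad \nu=\sum_i\mu_i\nu_i=\sum_{i,j}B_{ij}\nu_{ij}
\]
are probability measures too. We write $\nu(h)$ for $\int h\,d\nu$, and likewise for other measures. Finally, set
\[
d\Gamma=\frac{\rho^2dx}{I(U)},\qquad E_i=\int|\nabla t_i|^2d\Gamma,\qquad E=\sum_i\mu_iE_i=\int|\nabla\theta|^2d\Gamma,\qquad \bar\nu=\nu-|\nabla\theta|^2\,\Gamma .
\]
The solution is synchronized if and only if $E=0$. From $|\nabla U|^2=|\nabla\rho|^2+\rho^2|\nabla\theta|^2$ we get $1-E=\|\rho\|^2/I(U)>0$. So \eqref{picone} with $\phi=\rho$ reads
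\begin{equation}\label{second}
\nu_i(t_i^{-2})\le 1-E .
\end{equation}

Call a real function $h$ on $\Omega$ \emph{admissible} if it is a Lipschitz function of $\theta$. Then $h\rho$ and $hu_i$ are Lipschitz functions of $U$ vanishing at the origin, so they belong to $H_0^1(\Omega)$. Products of admissible functions are admissible.

\begin{lema}\label{tools}
Fix $i$.
\begin{enumerate}
\item If $h$ is admissible and $\nu_i(h)=0$, then
\begin{equation}\label{poincare}
2p\,\nu(h^2)\le\int|\nabla h|^2d\Gamma .
\end{equation}
\item If $G:[0,\infty)\to\real$ is Lipschitz and piecewise $C^1$, then
\begin{equation}\label{identity}
\nu_i\Big(\frac{G(t_i)}{t_i}\Big)=\bar\nu\big(t_iG(t_i)\big)+\int G'(t_i)|\nabla t_i|^2d\Gamma .
\end{equation}
Moreover $\bar\nu(1)=1-E$ and $\bar\nu(t_i^2)=1-E_i$.
\end{enumerate}
\end{lema}

\begin{proof}
1. For admissible $h_1,\dots,h_m$, testing the $j$-th equation with $h_j^2u_j$ gives $\mathcal L_j(h_ju_j)=\int u_j^2|\nabla h_j|^2$. For $\Phi=(h_ju_j)_j$, formula \eqref{Q} therefore becomes
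\[
\frac{\cQ(\Phi)}{I(U)}=\sum_j\int\frac{u_j^2|\nabla h_j|^2}{I(U)}-\sum_{j,l}\int b_{jl}\big((p-1)h_j^2+(p+1)h_jh_l\big).
\]
Also $\langle U,\Phi\rangle=I(U)\sum_j\mu_j\nu_j(h_j)$. Take $h_j=h-c\,\delta_{ij}$ with $c=\nu(h)/\mu_i$. Then $\langle U,\Phi\rangle=0$, and \eqref{stab} gives
\[
0\le\int|\nabla h|^2d\Gamma-2p\,\nu(h^2)+4pc\mu_i\nu_i(h)-c^2\big((p-1)\mu_i+(p+1)B_{ii}\big).
\]
The third term vanishes and the last one is nonpositive.

2. Write $t=t_i$ and $G=G(t)$. Test the $i$-th equation with $\rho G$ and use $\nabla(\rho t)\cdot\nabla(\rho G)=\nabla\rho\cdot\nabla(\rho tG)+\rho^2G'|\nabla t|^2$. This yields
\[
I(U)\,\nu_i(G/t)=\langle\rho t,\rho G\rangle=\langle\rho,\rho tG\rangle+\int\rho^2G'|\nabla t|^2 .
\]
Testing the whole system with $hU$, for admissible $h$, gives
\[
I(U)\nu(h)=\langle\rho,\rho h\rangle+\int h\rho^2|\nabla\theta|^2,\qquad\text{that is,}\qquad\langle\rho,\rho h\rangle=I(U)\bar\nu(h).
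\]
With $h=tG$ we obtain \eqref{identity}. The value of $\bar\nu(1)$ follows from the definition of $\bar\nu$, and that of $\bar\nu(t_i^2)$ from the choice $G(t)=t$.
\end{proof}

\section{Proof of theorem \ref{main}}

Until synchronization is proved, $U$ has Morse index one and we keep the notation of section 2. For $1\le p\le3$ we set
\[
\beta=\frac{p-1}2\in[0,1],\qquad \gamma=\frac{p+1}2=1+\beta,\qquad \alpha=\frac{\gamma}{1+\kappa}=1+\frac{\beta^2}{p}\in\Big[1,\frac43\Big].
\]

\begin{lema}[Lower bound]\label{lower}
If $1\le p\le3$, then
\[
\sum_i\mu_i\Big[\nu_i\big(t_i^{-p-1}\big)+\gamma(\alpha-1)\,\nu\big((1-t_i^2)_+^2\big)\Big]\ge1 .
\]
\end{lema}

\begin{proof}
\emph{Step 1: an elementary inequality.} Let $g(s)=(1+\kappa)s^\gamma/(1+\kappa s^\gamma)$ for $s>0$. We claim that
\begin{equation}\label{elem}
g(s)\le1+\alpha(s-1)+(\alpha-1)(1-s)_+^2 .
\end{equation}
The weighted arithmetic-geometric mean inequality gives $1+\kappa s^\gamma\ge(1+\kappa)s^{\gamma-\alpha}$. For $s\le1$ it follows that
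\[
g(s)\le s^\alpha\le(2-\alpha)s+(\alpha-1)s^2,
\]
which is \eqref{elem}. For $s\ge1$ we use $g(1)=1$ and
\[
g'(s)=\frac{(1+\kappa)\gamma s^{\gamma-1}}{(1+\kappa s^\gamma)^2}\le\alpha s^{2\alpha-\gamma-1}=\alpha s^{-\beta/p}\le\alpha .
\]

\emph{Step 2: a pointwise bound for $B$.} Define on $\Omega$
\[
w=1+(\alpha-1)\sum_j\mu_j(1-t_j^2)_+^2\in[1,\alpha],\qquad z_i=\Big(\frac{t_i^2}{w}\Big)^\gamma .
\]
By convexity, $(1-t_i^2/w)_+^2\le w^{-1}(1-t_i^2)_+^2+1-w^{-1}$. Using \eqref{elem} and $\sum_i\mu_it_i^2=1$, we find
\[
\sum_i\mu_i\frac{(1+\kappa)z_i}{1+\kappa z_i}\le1+\alpha\Big(\frac1w-1\Big)+\frac{w-1}w+(\alpha-1)\Big(1-\frac1w\Big)=1 .
\]
For any $d\in\real^m$, the Cauchy--Schwarz inequality then gives
\[
(1+\kappa)\Big(\sum_i\mu_id_iz_i\Big)^2\le\sum_i\mu_id_i^2z_i(1+\kappa z_i).
\]
Inserting this in \eqref{lorentz}, with $c_i=d_iz_i$, we obtain
\begin{equation}\label{schur}
\sum_{i,j}B_{ij}d_id_jz_iz_j\le\sum_i\mu_id_i^2z_i\qquad\text{in }\Omega .
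\end{equation}

\emph{Step 3: integration.} Consider the finite positive numbers
\[
Z_j=\int z_j\,w^\gamma\rho^q=\int t_j^{p+1}\rho^q,\qquad P_{ij}=\int z_iz_j\,w^\gamma\rho^q=\int(t_it_j)^{p+1}w^{-\gamma}\rho^q .
\]
Take $d_i=Z_i^{-1/2}$ in \eqref{schur} and integrate against $w^\gamma\rho^q\,dx$. The result is $\sum_{i,j} B_{ij}P_{ij}(Z_iZ_j)^{-1/2}\le1$. The $B_{ij}$ are symmetric, nonnegative and add up to $1$, so Jensen's inequality gives
\[
\sum_{i,j}B_{ij}\log\frac{Z_j}{P_{ij}}=\sum_{i,j}B_{ij}\log\frac{\sqrt{Z_iZ_j}}{P_{ij}}\ge0 .
\]
Since $\nu_{ij}$ is proportional to $(t_it_j)^{p+1}\rho^qdx$, we have $Z_j/P_{ij}=\nu_{ij}(t_i^{-p-1})/\nu_{ij}(w^{-\gamma})$. By Jensen's inequality again and $\log s\le s-1$,
\[
\log\frac{Z_j}{P_{ij}}\le\log\nu_{ij}(t_i^{-p-1})+\gamma\,\nu_{ij}(\log w)\le\nu_{ij}(t_i^{-p-1})-1+\gamma\,\nu_{ij}(w-1).
\]
Multiplying by $B_{ij}$ and summing proves the lemma.
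\end{proof}

\begin{lema}[Upper bound]\label{upper}
If $1\le p\le3$, then for each $i$
\[
\nu_i\big(t_i^{-p-1}\big)+\frac{\gamma^2}4\,\nu\big((1-t_i^2)_+^2\big)\le(1-E)^\gamma(1+\gamma E_i).
\]
\end{lema}

\begin{proof}
Write $t=t_i$ and $D=1-E\in(0,1]$. For $0<\varepsilon<1$, let
\[
\tau=\max(t,\varepsilon),\qquad T=\int_{\{t>\varepsilon\}}t^{-p-1}|\nabla t|^2d\Gamma<\infty .
\]

\emph{Step 1: the test function.} Define $s>0$ and an admissible function $h$ by
\[
s^{\gamma/2}=\frac{\nu_i(\tau^{-\beta})}{\nu_i(\tau)},\qquad h=\tau^{-\beta}-s^{\gamma/2}\tau ,
\]
so that $\nu_i(h)=0$. By \eqref{second} and Jensen's inequality, $\nu_i(\tau^{-\beta})\le D^{\beta/2}$ and $\nu_i(\tau)\ge D^{-1/2}$. Hence $s\le D$. On $\{t>\varepsilon\}$,
\[
|\nabla h|^2=\big(\beta t^{-\beta-1}+s^{\gamma/2}\big)^2|\nabla t|^2\le\gamma\big(\beta t^{-p-1}+s^\gamma\big)|\nabla t|^2 ,
\]
and $\nabla h=0$ almost everywhere outside this set. As $\gamma\le p$, inequality \eqref{poincare} gives
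\begin{equation}\label{hbound}
2\nu(h^2)\le\beta T+s^\gamma E_i .
\end{equation}

\emph{Step 2: the negative moment.} Let $L(r)=\gamma s^\beta-\beta s^\gamma r^2$. For all $r>0$,
\begin{equation}\label{tangent}
0\le r^{-2\beta}-L(r)\le\big(r^{-\beta}-s^{\gamma/2}r\big)^2 .
\end{equation}
Indeed, with $y=sr^2$ these inequalities become $y^{-\beta}\ge1-\beta(y-1)$ and $2y^{(1-\beta)/2}\le2+(1-\beta)(y-1)$. They hold by convexity and concavity, respectively.

Apply \eqref{identity} with $G(t)=\tau^{-p}$, and put $\Lambda=t\tau^{-p}-L(t)$:
\[
\nu_i(\tau^{-p}t^{-1})=\bar\nu(L(t))+\bar\nu(\Lambda)-pT .
\]
Where $t\ge\varepsilon$, \eqref{tangent} gives $0\le\Lambda\le h^2$. Where $t<\varepsilon$, we have $-\gamma\le\Lambda\le\varepsilon^{-2\beta}-L(\varepsilon)\le h^2$, because $L$ is nonincreasing and $L\le\gamma$. Therefore
\[
\bar\nu(\Lambda)\le\nu(h^2)+\eta_\varepsilon,\qquad \eta_\varepsilon=\gamma\int_{\{t<\varepsilon\}}|\nabla\theta|^2d\Gamma ,
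\]
and $\eta_\varepsilon\to0$ as $\varepsilon\to0$, since $t>0$ in $\Omega$. By lemma \ref{tools} and Young's inequality $\gamma s^\beta D\le\beta s^\gamma+D^\gamma$,
\[
\bar\nu(L(t))=\gamma s^\beta D-\beta s^\gamma(1-E_i)\le D^\gamma+\beta s^\gamma E_i .
\]
Combining these facts with \eqref{hbound}, $\beta\le p$ and $s\le D$, we arrive at
\[
\nu_i(\tau^{-p}t^{-1})+\nu(h^2)\le D^\gamma(1+\gamma E_i)+\eta_\varepsilon .
\]

\emph{Step 3: the limit.} Where $\tau\le1$, we have $h\ge\tau^{-\beta}-\tau\ge\gamma(1-\tau)\ge\frac\gamma2(1-\tau^2)$. So $h^2\ge\frac{\gamma^2}4(1-\tau^2)_+^2$ in $\Omega$. The lemma follows by monotone convergence as $\varepsilon\to0$.
\end{proof}

For two components we use a nodal domain argument. The use of convexity to turn nodal sets into negative directions is familiar from symmetry results such as \cite{DP}.

\begin{lema}\label{two}
If $p>1$ and $m=2$, then $u_1/u_2$ is constant.
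\end{lema}

\begin{proof}
Write the system as $(-\Delta+\omega)u_i=F_i(u_1,u_2)$, where
\[
F_1(a,b)=k_{11}a^{2p+1}+k_{12}a^pb^{p+1},\qquad F_2(a,b)=k_{22}b^{2p+1}+k_{12}a^{p+1}b^p .
\]
The coefficients are nonnegative, and neither $F_i$ vanishes identically. So on $(0,\infty)^2$ each $F_i$ is nondecreasing in both variables and strictly convex in the $i$-th one.

Suppose that $r=u_1/u_2$ is not constant; its range is then a nondegenerate interval. By homogeneity, $V_1-V_2=u_2^{2p}\chi(r)$ with $\chi$ continuous, and the equations give $\int(V_1-V_2)u_1u_2=0$. Hence $\chi(c)=0$ for some $c$ in the interior of the range of $r$. This means that $F_1(cb,b)=cF_2(cb,b)$ for all $b>0$, and that $v=u_1-cu_2$ changes sign. Where $v>0$,
\[
(-\Delta+\omega)v\le F_1(u_1,u_2)-cF_2(cu_2,u_2)=F_1(u_1,u_2)-F_1(cu_2,u_2)<\partial_1F_1(u_1,u_2)\,v .
\]
Testing with $v_+$ gives $\cQ(v_+e_1)<0$. Exchanging the components gives $\cQ(v_-e_2)<0$. Since $v_+v_-=0$, these two directions are orthogonal for $\cQ$. The Morse index is then at least two, a contradiction.
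\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
\emph{Synchronization.} If $p>3$, lemma \ref{matrix} gives $m\le2$. The case $m=1$ is trivial, and the case $m=2$ is lemma \ref{two}.

Let $1\le p\le3$. Then $4\beta^2\le(1+\beta)(1+2\beta)=\gamma p$, that is, $\gamma(\alpha-1)\le\gamma^2/4$. Average lemma \ref{upper} with the weights $\mu_i$ and compare with lemma \ref{lower}. By Bernoulli's inequality,
\[
1\le(1-E)^\gamma(1+\gamma E)\le(1-E^2)^\gamma .
\]
Hence $E=0$.

Restoring the phases and the zero components, we have in all cases $U=X\rho$ with $X\in\Sigma$ and $\rho>0$. The system gives $-\Delta\rho+\omega\rho=f(X)\rho^{2p+1}$, so $f(X)>0$. It also gives $\nabla f(X)=qf(X)X$, where $\complex^M$ is identified with $\real^{2M}$. Thus $U$ has the form \eqref{formula}, with $X$ a critical point of $f|_\Sigma$ and $u$ a positive solution of \eqref{scalar}.

\smallskip
\emph{Part 1.} For any $U$ of this form,
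\[
\cQ(\Phi)=\|\Phi\|^2-\int u^{2p}\,\Phi\cdot A\Phi,\qquad A=\frac{D^2f(X)}{qf(X)},\qquad AX=(2p+1)X .
\]
The Hessian of $f|_\Sigma$ at $X$ is the restriction of $qf(X)(A-\mathrm{Id})$ to $X^\perp$. Diagonalizing $A$ splits $\cQ$ into the forms $\cQ_\lambda(\phi)=\|\phi\|^2-\lambda\int u^{2p}\phi^2$ on real functions, one for each eigenvalue $\lambda$.

We have $\cQ_\lambda(u)<0$ if $\lambda>1$. If $\cQ_{2p+1}$ has index one, it is nonnegative on $u^\perp$; since $u$ lies in the kernel of $\cQ_1$, it follows that $\cQ_\lambda\ge0$ for all $\lambda\le1$. So $U$ has index one if and only if $\cQ_{2p+1}$ has index one and $A\le\mathrm{Id}$ on $X^\perp$. The case $M=1$ shows that the first of these conditions means that $u$ has Morse index one. This proves part 1.

\smallskip
\emph{Part 2.} Let $R_1(v)=\|v\|^2/|v|_q^2$ be the scalar quotient. For $Y\in\Sigma$ with $f(Y)>0$ we have $R(Yv)=f(Y)^{-1/(p+1)}R_1(v)$. A local ground-state has the form \eqref{formula}, by lemma \ref{index} and part 1. The last identity then shows that $X$ is a local maximum point of $f|_\Sigma$ and that $u$ is a local minimizer of $R_1$.

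Conversely, let $X$ and $u$ be as in part 2. We must show that $R(W)\ge R(Xu)$ for $W\in\cH$ close to $Xu$. View $W$ as $\real^{2M}$-valued. Let $Y$ be the unit vector in the direction of $(\langle W_k,u\rangle)_{k\le 2M}$, and put $v=Y\cdot W$ and $Z=W-vY$. Then
\[
|W|^2=v^2+|Z|^2,\qquad I(W)=\|v\|^2+\|Z\|^2,\qquad\langle Z_k,u\rangle=0\ \text{ for all }k ,
\]
and $(Y,v,Z)\to(X,u,0)$ as $W\to Xu$.

At points where $|Z|/|v|$ is below a small fixed constant, $W/|W|$ is close to $\pm X$, and so $f(W)\le f(X)|W|^q$. At all other points $|W|\le C|Z|$. Using also $|W|^q\le|v|^q+(p+1)|W|^{2p}|Z|^2$, we get
\[
\frac{J(W)}{f(X)}\le|W|_q^q+C|Z|_q^q\le|v|_q^q+(p+1)\int u^{2p}|Z|^2+o(\|Z\|^2).
\]
By lemma \ref{index} applied to $u$, we have $(2p+1)\int u^{2p}|Z|^2\le\|Z\|^2$. Take the power $1/(p+1)$, use concavity, and multiply by $R_1(u)=|u|_q^{2p}$:
\[
R(Xu)\,J(W)^{\frac1{p+1}}\le R_1(u)|v|_q^2+\Big(\frac1{2p+1}+o(1)\Big)\|Z\|^2\le\|v\|^2+\|Z\|^2=I(W). \qedhere
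\]
\end{proof}

\begin{proof}[Proof of corollary \ref{support}]
For $U$ of the form \eqref{formula}, $B_{ij}$ is a fixed positive multiple of $k_{ij}|X_iX_j|^{p+1}$. Both claims now follow from lemma \ref{matrix}.
\end{proof}

\section{Proof of theorem \ref{counter}}

We trap a local minimizer in a nontrivial homotopy class, an idea taken from the construction of permanent currents in the Ginzburg--Landau model \cite{JM,RS}. One component will be close to a scalar ground-state, and four small ones will take turns around the hole of $\Omega$.

Here $\Omega$ is bounded and $q$ is subcritical, so $J$ is weakly continuous on bounded sets. By homogeneity, a local maximizer of $J$ in the ball $\{I\le1\}$ at which $J>0$ is a local minimizer of $R$. It is therefore enough to find such a point which is nonnegative and not synchronized.

Let $\sigma=\max_{\|u\|\le1}|u|_q^q$, and let $\mathcal G$ be the set of nonnegative maximizers. Its elements are positive in $\Omega$, and by elliptic regularity it is compact in $C(\overline\Omega)$. Let $\Omega'$ be the set of points at distance less than $1/4$ from the central circle. Fix $\delta>0$ such that $u\ge4\delta$ on $\Omega'$ for all $u\in\mathcal G$. With $\varphi$ the polar angle in the $(x_1,x_2)$-plane, define for $v\in H^1(\Omega;\complex)$
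\[
d(v)=\frac1{|\Omega'|}\int_{\Omega'}\operatorname{Im}\big(\overline{\Pi v}\;\partial_\varphi\Pi v\big),\qquad\Pi v=\frac{v}{\max(|v|,\delta)} .
\]
Since $\Pi$ is Lipschitz, $d$ is sequentially weakly continuous. It vanishes on constant multiples of real functions. If $|v|\ge\delta$ a.e.\ in $\Omega'$, then $d(v)$ is an integer. Indeed, an $H^1$ map from a smooth bounded simply connected domain to the unit circle has an $H^1$ phase \cite{BZ}. Applied on the universal cover of $\Omega'$, this gives $\Pi v=e^{\mathrm i(k\varphi+\chi)}$ with $k\in\mathbb Z$ and $\chi\in H^1(\Omega';\real)$, and then $d(v)=k$.

\begin{proof}[Proof of part 1]
Given $\varepsilon>0$ and $U=(u_0,\dots,u_4)$, write
\[
z_0=|u_0|,\qquad z_j=\frac{|u_j|}\varepsilon\quad(1\le j\le4),\qquad y_j=z_j^{p+1}\quad(0\le j\le4),
\]
and set $v(U)=(z_1-z_3)+\mathrm i(z_2-z_4)$. Let $K$ be the matrix for which
\[
J(U)=\int y_0^2-\mathcal P(z),\qquad\mathcal P(z)=\int\Big[(y_1+y_2+y_3+y_4-y_0)^2+y_1y_3+y_2y_4\Big].
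\]

\emph{A competitor.} Fix $u\in\mathcal G$ and take $z_0=u$ and
\[
(z_1,z_2,z_3,z_4)=u\,\frac{\big((\cos\varphi)_+,(\sin\varphi)_+,(-\cos\varphi)_+,(-\sin\varphi)_+\big)}{\big(|\cos\varphi|^{p+1}+|\sin\varphi|^{p+1}\big)^{1/(p+1)}} .
\]
The corresponding nonnegative $U$ satisfies $\mathcal P=0$, $J=\sigma$ and $I=1+O(\varepsilon^2)$. Normalizing it, we obtain $U^*$ such that, for small $\varepsilon$,
\[
I(U^*)=1,\qquad J(U^*)\ge\sigma-C_0\varepsilon^2,\qquad d(v(U^*))=1 ,
\]
with $C_0>0$ independent of $\varepsilon$.

\emph{A barrier.} We claim that, for small $\varepsilon$,
\begin{equation}\label{barrier}
I(U)\le1\quad\text{and}\quad J(U)\ge\sigma-2C_0\varepsilon^2\qquad\Longrightarrow\qquad d(v(U))\ne\tfrac12 .
\end{equation}
For such $U$,
\[
\sigma\ge\sigma\|z_0\|^2\ge|z_0|_q^q\ge\sigma-2C_0\varepsilon^2+\mathcal P(z).
\]
Hence $\mathcal P(z)\le2C_0\varepsilon^2$ and $\sum_{j\ge1}\|z_j\|^2\le\varepsilon^{-2}(1-\|z_0\|^2)\le2C_0/\sigma$.

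Suppose that \eqref{barrier} fails along a sequence $\varepsilon\to0$. A subsequence of the vectors $z$ converges weakly in $H_0^1$ and strongly in $L^q$. The limit satisfies $z_0\in\mathcal G$, $\mathcal P(z)=0$ and $d(v)=1/2$. But $\mathcal P(z)=0$ means that $z_1z_3=z_2z_4=0$ and $y_1+\dots+y_4=y_0$. So $|v|\ge\max_{j\ge1}z_j\ge z_0/4\ge\delta$ a.e.\ in $\Omega'$, and $d(v)$ is an integer. This contradiction proves the claim.

\emph{Conclusion.} Fix a small $\varepsilon$ and maximize $J$ over the weakly compact set $\{I(U)\le1,\ d(v(U))\ge1/2\}$, which contains $U^*$. Replacing its components by their moduli, we may take the maximizer $U$ nonnegative. By \eqref{barrier}, $d(v(U))>1/2$. This is an open condition, so $U$ is a local maximizer of $J$ in $\{I\le1\}$. It is not synchronized, since otherwise $d(v(U))=0$.
\end{proof}

\begin{proof}[Proof of part 2]
Let $p<1$, and keep $\varepsilon$, $K$ and $J$ as just fixed. We split each component into $n$ copies, writing $W=(w_{ia})$ with $0\le i\le4$ and $1\le a\le n$. Define a symmetric matrix with positive diagonal by
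\[
k^{(n)}_{ia,jb}=n^{p-1}k_{ij}\quad\text{if }(i,a)\ne(j,b),\qquad k^{(n)}_{ia,ia}=n^{p-1}(|k_{ii}|+1),
\]
and let $J_n$ be the corresponding functional. Set
\[
(\mathcal TW)_i=\Big(n^{\frac{p-1}2}\sum_a|w_{ia}|^{p+1}\Big)^{\frac1{p+1}} .
\]
As a function of $(w_{ia})_a\in\complex^n$, this is a norm. Since $p+1<2$, Hölder's inequality shows that it is at most the Euclidean norm, and hence $1$-Lipschitz. Therefore $\mathcal T$ is sequentially weakly continuous and, because $\omega\ge0$, $I(\mathcal TW)\le I(W)$. For $I(W)\le1$,
\[
0\le J_n(W)-J(\mathcal TW)=n^{p-1}\sum_{i,a}(|k_{ii}|+1-k_{ii})\,|w_{ia}|_q^q\le Cn^{p-1},
\]
where $C$ does not depend on $n$, since $|w_{ia}|_q^q\le\sigma\|w_{ia}\|^2$. As $p<1$, we may fix $n$ with $Cn^{p-1}\le C_0\varepsilon^2$.

The vector $w^*_{ia}=u_i^*/\sqrt n$ satisfies $I(W^*)=1$ and $\mathcal TW^*=U^*$. Let $W$ be a nonnegative maximizer of $J_n$ over $\{I(W)\le1,\ d(v(\mathcal TW))\ge1/2\}$. Then
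\[
J(\mathcal TW)\ge J_n(W^*)-C_0\varepsilon^2\ge\sigma-2C_0\varepsilon^2 ,
\]
and \eqref{barrier} gives $d(v(\mathcal TW))>1/2$. As before, $W$ is a local maximizer of $J_n$ in the unit ball and is not synchronized.
\end{proof}

\section{Examples}

\begin{exemplo}
Local ground-states can far outnumber the global ones. Let $p=1$ and take a graph with vertices $1,\dots,M$. Put $k_{ii}=1$, put $k_{ij}=2$ on the edges, and choose any $k_{ij}\le0$ on the remaining pairs. In the variables $y_i=|X_i|^2$, we look for the local maxima of $y\cdot Ky$ on the standard simplex.

The support of such a point is a clique $\mathcal C$: the form is strictly convex in the direction $e_i-e_j$ when $i$ and $j$ are not adjacent. On the face spanned by $\mathcal C$ the form equals $2-|y|^2$. So $y_i=1/m$ on $\mathcal C$, where $m=|\mathcal C|$, and the value is $2-1/m$. For $j\notin\mathcal C$, we have $(Ky)_j=2$ if $j$ is adjacent to all of $\mathcal C$, and $(Ky)_j\le2-2/m$ otherwise. Hence $y$ is a local maximum point exactly when $\mathcal C$ is maximal under inclusion. This is the well-known link between cliques and quadratic programs; see \cite{Bo}.

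By theorem \ref{main}, on any domain the local ground-states are
\[
u_j=\frac{e^{\mathrm i\vartheta_j}\,u}{\sqrt{2|\mathcal C|-1}}\quad(j\in\mathcal C),\qquad u_j=0\quad(j\notin\mathcal C),
\]
where $\mathcal C$ is a maximal clique, $\vartheta_j\in\real$, and $u$ is a positive scalar local ground-state. Only the cliques of largest size can give ground-states.
\end{exemplo}

\begin{exemplo}\label{ex2}
Theorem \ref{main} does not extend to Morse index two. Let $\Omega=\real^N$, let $p\ge1$ be subcritical, and let $K$ be the $2\times2$ identity matrix. If $Q$ is a positive scalar ground-state and $x_0\ne0$, then $(Q,Q(\cdot-x_0))$ has Morse index two and is not synchronized.
\end{exemplo}

\section{Further comments}

In the cubic case much less than the index condition is needed. Let $p=1$ and $k_{ii}\ge0$. Let $U$ be a bound-state with positive components such that the matrix $\big(k_{ij}\int u_i^2u_j^2\big)$ has only one positive eigenvalue. This assumption is equivalent to \eqref{lorentz}, and \eqref{second} holds by Picone's inequality. Lemma \ref{lower} alone then gives $1\le1-E$, so $U$ is synchronized, whatever its Morse index.

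Our counterexamples use both a hole in the domain and repulsive couplings. They leave open whether the hypotheses of theorem \ref{main} can be removed on bounded convex domains. They also leave open whether positive local ground-states are synchronized when $p<1$ and all entries of $K$ are nonnegative.

\end{document}
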